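\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\cl}{Cl_2}
\DeclareMathOperator{\li}{Li_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lqs}{\leqslant}
\newcommand{\gqs}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Counting the zeros of the dilogarithm with three signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Sullivan determined which branches of the dilogarithm have a zero and proved that this zero is unique and simple. We give a short proof. On each branch containing a logarithm, the count follows from the argument principle and the signs of three real values, taken at $1$ and on the two sides of the cut at $-1$. His theorems on the position of the zeros and the convergence of Newton's method are then deduced from one elementary lemma.
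\end{abstract}

\section{Introduction}

Zeros of the analytically continued dilogarithm govern the growth of the partial fraction coefficients in a conjecture of Rademacher, disproved in \cite{DG,OS1}, and they appear again in the study of Sylvester waves \cite{OS3}. Le Roy \cite{Ler} showed that the principal branch vanishes only at the origin, and O'Sullivan \cite{OS} found the zeros on all the other branches. The purpose of this note is to give simpler proofs of the three main theorems of \cite{OS}.

Throughout, $\log$ is the principal logarithm, with $-\pi<\arg z\lqs\pi$, and
\begin{equation}\label{def}
\li(z):=-\int_0^1\log(1-tz)\,\frac{dt}{t}\qquad(z\in\C)
\end{equation}
is the principal dilogarithm. It is holomorphic off $[1,\infty)$ and equals $\sum_{n\gqs1}z^n/n^2$ for $|z|\lqs1$. Continuation around $0$ and $1$ produces the branches
\[
\phi_{A,B}(z):=\li(z)+4\pi^2A+2\pi iB\log z\qquad(A,B\in\Z),
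\]
see \cite{Max}. When $B\neq0$ the origin is a singularity and is left out of the domain.

\subsection{Main results}

The following are Theorems 1.1--1.3 of \cite{OS}.

\begin{theorem}\label{count}
Let $A,B\in\Z$. If
\begin{enumerate}
\item $B=0$ and $A\gqs0$, or
\item $-|B|/2<A\lqs|B|/2$,
\end{enumerate}
then $\phi_{A,B}$ has a unique zero in $\C$, and this zero is simple. In all other cases $\phi_{A,B}$ does not vanish.
\end{theorem}

We say that a sequence $c_n$ converges quadratically to $\rho$ if $c_n\to\rho$ and $|\rho-c_{n+1}|\lqs C|\rho-c_n|^2$ for all $n\gqs 0$. In the next two theorems we may take $C=16$.

\begin{theorem}\label{real}
Let $A\gqs1$ be an integer and put $c_0:=-\exp\bigl(\pi\sqrt{8A-1/3}\bigr)$. Newton's method for $\phi_{A,0}$, started at $c_0$, converges quadratically to the zero $\rho$ of $\phi_{A,0}$, and $\rho=c_0+O(1/\sqrt A)$.
\end{theorem}

Negative $B$ reduces to positive $B$ by complex conjugation. Write $B_2(x):=x^2-x+1/6$ and $\cl(\theta):=-\int_0^\theta\log|2\sin(t/2)|\,dt$.

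\begin{theorem}\label{cplx}
Let $A,B$ be integers with $-B/2<A\lqs B/2$. Put $c_0:=e^{2\pi iA/B}$ if $A\neq0$ and $c_0:=e^{\pi i/(12B)}$ if $A=0$. Newton's method for $\phi_{A,B}$, started at $c_0$, converges quadratically to the zero $\rho$ of $\phi_{A,B}$. Moreover, with an absolute implied constant,
\begin{equation}\label{asym}
\rho=e^{2\pi iA/B}\left(1+\frac{-\cl(2\pi A/B)+i\pi^2B_2(|A|/B)}{2\pi B}\right)+O\left(\frac{1+\log B}{B^2}\right).
\end{equation}
\end{theorem}

If $A=B/2$ then $c_0=-1$ lies on a cut, and the first Newton step uses the derivative from above, given by \eqref{L}.

Theorem \ref{count} is proved in Sections \ref{props}--\ref{nonzero}. Theorems \ref{real} and \ref{cplx} are proved in Sections \ref{newt0} and \ref{newtB}. No result of \cite{OS} is assumed.

\subsection{Earlier work}

The only previous proof known to us is that of \cite{OS}, whose sections we number as in the arXiv version. For $B\neq0$, its Section 5 parameterizes the curves $\Re\phi_{A,B}=0$ and $\Im\phi_{A,B}=0$ and confines them to polar rectangles by numerical estimates. It then shows that they meet once, with separate arguments according to how $|A|$ compares with $B/6$. Simplicity is checked afterwards.

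We take three things from that paper. The first is the easy case $B=0$, where our Section \ref{zero} is a condensed form of its argument. The second is the observation that $\Im\phi_{A,B}$ increases along rays when $B\gqs1$. The third is the suggestion, in its Section 7, of counting with the argument principle. There the resulting integral is checked numerically for $|A|,|B|\lqs50$, and a direct proof along these lines is left open.

Our contribution is to see that the winding number needs no computation. On the boundary of a large half-annulus, $\phi_{A,B}$ is real at just two points, so two signs decide the count. This gives existence, nonexistence, uniqueness and simplicity together, with no implicit functions, functional equations or prior location of the zero. Finding a winding number from crossings of an axis is, of course, classical.

For Newton's method, \cite{OS} first locates the zero and then bounds Taylor remainders by contour integrals. We work from the starting point instead, in the manner of Kantorovich \cite{Kan} and Ostrowski \cite{Ost}. Lemma \ref{newton} is a variant of their convergence theorems, and we include its proof.

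\section{Basic properties of the branches}\label{props}

Fix $A,B\in\Z$ and write $\phi=\phi_{A,B}$. Off the cuts we have
\begin{equation}\label{L}
L(z):=z\phi'(z)=2\pi iB-\log(1-z).
\end{equation}
Hence, for $z=re^{i\theta}\notin\R$,
\begin{equation}\label{ray}
r\frac{\partial}{\partial r}\Im\phi(re^{i\theta})=\Im L(z)=2\pi B-\arg(1-z).
\end{equation}
Here $\arg(1-z)$ lies in $(-\pi,0)$ if $\Im z>0$ and in $(0,\pi)$ if $\Im z<0$.

By \eqref{L}, $\phi'$ is bounded near each real point other than $0$ and $1$, and it has only a logarithmic singularity at $1$. So the restriction of $\phi$ to the half-plane $\pm\Im z>0$ extends continuously to $\R-\{0\}$. Call this extension $\phi^\pm$. With our conventions, $\phi=\phi^+$ on $(-\infty,0)$ and $\phi=\phi^-$ on $(0,\infty)$.

The power series gives $\li(1)=\pi^2/6$, $\li(-1)=-\pi^2/12$ and $|\li(z)|\lqs\pi^2/6$ for $|z|=1$.

\section{The zeros when $B=0$}\label{zero}

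\begin{prop}\label{B0}
The function $\phi_{A,0}$ has one zero, which is simple, if $A\gqs0$, and none if $A<0$.
\end{prop}

\begin{proof}
By \eqref{ray}, $\Im\li$ is strictly monotonic along each nonreal ray from the origin, where it starts at $0$. By \eqref{def}, $\Im\li(x)=-\pi\log x\neq0$ for $x>1$. So any zero lies in $(-\infty,1]$.

On this interval $\li$ is real and continuous. Its derivative $-\log(1-x)/x$ is positive for $x<1$ and exceeds $1/|x|$ for $x\lqs-2$. Thus $\li$ increases from $-\infty$ to $\pi^2/6$. It takes the value $-4\pi^2A$ exactly when $A\gqs0$, and then at a single point, where its derivative is positive.
\end{proof}

\section{The zeros when $B\neq0$}\label{nonzero}

For $R\gqs e$ consider the two closed half-annuli
\[
W^\pm:=\{z\ :\ 1/R\lqs|z|\lqs R,\ \pm\Im z\gqs0\}.
\]

\begin{lemma}\label{sign}
Let $B\gqs1$. On the boundary of $W^\pm$, the function $\Im\phi^\pm(z)$ is positive where $|z|>1$ and negative where $|z|<1$.
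\end{lemma}

\begin{proof}
The right side of \eqref{ray} exceeds $\pi$, and $\Im\phi(e^{i\theta})=\Im\li(e^{i\theta})$. Integrating from the unit circle gives
\[
\frac{\Im\phi^\pm(re^{i\theta})-\Im\li(e^{i\theta})}{\log r}\gqs\pi\qquad(r\neq1),
\]
first off the real axis and then on it by continuity. On the straight parts of the boundary, $\Im\li(e^{i\theta})=0$. On the circular parts, $|\Im\li(e^{i\theta})|\lqs\pi^2/6<\pi|\log r|$. In both cases $\Im\phi^\pm$ has the sign of $\log r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The case $B=0$ is Proposition \ref{B0}. Let $B\gqs1$. The only boundary points of $W^\pm$ not covered by Lemma \ref{sign} are $1$ and $-1$, where
\begin{equation}\label{three}
\frac{\phi^+(-1)}{4\pi^2}=A-\frac B2-\frac1{48},\qquad
\frac{\phi^\pm(1)}{4\pi^2}=A+\frac1{24},\qquad
\frac{\phi^-(-1)}{4\pi^2}=A+\frac B2-\frac1{48}.
\end{equation}
These three numbers are real, nonzero and in increasing order. In particular $\phi^\pm$ has no zero on $\partial W^\pm$. So its zeros in $W^\pm$, with multiplicity, are counted by the winding number of $\phi^\pm(\partial W^\pm)$ about $0$. (Continuity on the boundary suffices for this: shrink $W^\pm$ slightly.)

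The points $1$ and $-1$ divide $\partial W^\pm$ into two arcs. By Lemma \ref{sign}, one is mapped into the upper half-plane and the other into the lower. If $\phi^\pm(1)$ and $\phi^\pm(-1)$ have the same sign, the net change of argument along each arc is $0$, and there is no zero. If they have opposite signs, the image passes from the positive axis to the negative axis through one half-plane and returns through the other. It then winds once around $0$, and there is exactly one zero, which is simple.

Since $R$ may be arbitrarily large, neither $\phi^+$ nor $\phi^-$ has a real zero, and so $\phi$ has none. By \eqref{three}, the number of zeros of $\phi$ is
\begin{align*}
&1\text{ in }\Im z>0\quad\text{if}\quad A-\tfrac B2-\tfrac1{48}<0<A+\tfrac1{24},\quad\text{that is, if}\quad 0\lqs A\lqs B/2,\\
&1\text{ in }\Im z<0\quad\text{if}\quad A+\tfrac1{24}<0<A+\tfrac B2-\tfrac1{48},\quad\text{that is, if}\quad -B/2<A<0,
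\end{align*}
and is $0$ in the respective half-plane otherwise. This is the theorem for $B\gqs1$. The identity $\phi^\pm_{A,-B}(z)=\overline{\phi^\mp_{A,B}(\overline z)}$, which also holds on the real axis, gives it for negative $B$.
\end{proof}

\section{Newton's method when $B=0$}\label{newt0}

For a function $f$ and a starting point $c_0$, write $h_n:=-f(c_n)/f'(c_n)$ and $c_{n+1}:=c_n+h_n$.

\begin{lemma}\label{newton}
Let $K,\eta>0$ with $K\eta\lqs1/2$, and let $\Delta$ be the disc $|z-c_0|\lqs3\eta/2$. Suppose that $f$ is holomorphic near $\Delta$, that $f'\neq0$ and $|f''/f'|\lqs K$ on $\Delta$, and that $|h_0|\lqs\eta$. Then the $c_n$ stay in $\Delta$ and converge to a zero $\rho$ of $f$, with $|\rho-c_{n+1}|\lqs4K|\rho-c_n|^2$. Also
\begin{equation}\label{tail}
|c_m-c_{n+1}|\lqs K|h_n|^2\lqs|h_n|/2\qquad(m>n\gqs0).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $c_n,c_{n+1}\in\Delta$ and $K|h_n|\lqs1/2$. Taylor's formula gives
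\[
f(c_{n+1})=h_n^2\int_0^1t\,f''(c_{n+1}-th_n)\,dt.
\]
The function $\log|f'|$ has Lipschitz constant $K$ on $\Delta$, so $|f''(c_{n+1}-th_n)|\lqs Ke^{t/2}|f'(c_{n+1})|$. Since $\int_0^1te^{t/2}\,dt=4-2\sqrt e<3/4$, we obtain
\[
|h_{n+1}|\lqs\tfrac34K|h_n|^2.
\]
For as long as the iterates lie in $\Delta$, this shows that $K|h_1|<1/3$ and that each step after $h_1$ is at most a quarter of the one before. Therefore
\[
|h_{n+1}|+\dots+|h_k|\lqs\tfrac43|h_{n+1}|\lqs K|h_n|^2\lqs|h_n|/2
\]
whenever $k>n$ and $c_0,\dots,c_k\in\Delta$. The case $n=0$ puts $c_{k+1}$ in $\Delta$. By induction all the iterates lie in $\Delta$, and \eqref{tail} holds.

The $c_n$ thus converge to some $\rho\in\Delta$, and $f(\rho)=-\lim h_nf'(c_n)=0$. Letting $m\to\infty$ in \eqref{tail} gives $|\rho-c_{n+1}|\lqs K|h_n|^2$ and $|\rho-c_n|\gqs|h_n|/2$, which together give the quadratic bound.
\end{proof}

For $f=\phi$ the quantities in the lemma come straight from \eqref{L}:
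\begin{equation}\label{data}
h_0=-\frac{c_0\,\phi(c_0)}{L(c_0)},\qquad
\frac{\phi''(z)}{\phi'(z)}=\frac1{(1-z)L(z)}-\frac1z.
\end{equation}
By Theorem \ref{count}, any zero that the lemma produces is the unique zero of $\phi$.

\begin{proof}[Proof of Theorem \ref{real}]
Put $D:=-c_0$, so that $\log D>8\sqrt A$. The inversion formula
\[
\li(-x)+\li(-1/x)=-\pi^2/6-\tfrac12\log^2x\qquad(x>0)
\]
is verified by differentiating and setting $x=1$. It shows that $\phi(c_0)=-\li(-1/D)$, which lies in $(0,1/D)$ by the power series. Hence $|h_0|<1/\log(1+D)<\eta$ for $\eta:=1/(8\sqrt A)$.

On $\Delta$ we have $|z|\gqs2$, $|1-z|\gqs D$ and $|L(z)|\gqs\log D$, so \eqref{data} allows $K=1$. Lemma \ref{newton} gives quadratic convergence and $|\rho-c_0|\lqs3/(16\sqrt A)$.
\end{proof}

\section{Newton's method when $B\neq0$}\label{newtB}

We use the standard values of the dilogarithm on the unit circle \cite{Max}:
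\begin{equation}\label{circ}
\li(e^{2\pi ix})=\pi^2B_2(|x|)+i\cl(2\pi x)\qquad(-1\lqs x\lqs1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{cplx} for $A\neq0$]
Here $B\gqs2$, so $|L(z)|\gqs\pi(2B-1)\gqs3\pi B/2$ by \eqref{L}. Take $\eta=1/(2B)$ and $K=2$. Since $\phi(c_0)=\li(c_0)$, we have
\[
|h_0|\lqs\frac{\pi^2/6}{3\pi B/2}<\eta.
\]
Also $|1-c_0|=2\sin(\pi|A|/B)\gqs4/B$. The radius of $\Delta$ is $3/(4B)$, so on $\Delta$ we have $|1-z|\gqs3/B$ and $|z|\gqs5/8$. The second expression in \eqref{data} is therefore at most $2/(9\pi)+8/5<K$ in absolute value.

If $A\neq B/2$ then $|\Im c_0|\gqs\sin(\pi/B)\gqs2/B$. So $\Delta$ misses the real axis and Lemma \ref{newton} applies to $\phi$.

If $A=B/2$ then $c_0=-1$. We apply the lemma to the continuation of $\phi^+$ across the negative axis, for which \eqref{L} and \eqref{data} still hold. Now
\[
h_0=\frac{\pi^2/12}{\log2-2\pi iB}\qquad\text{satisfies}\qquad\Im h_0>|h_0|/2.
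\]
By \eqref{tail} with $n=0$, the points $c_1,c_2,\dots$ and their limit all lie in the open upper half-plane, where the continuation equals $\phi$. So in both cases Newton's method for $\phi$ converges quadratically to $\rho$.

Finally, \eqref{tail} gives $\rho=c_1+O(B^{-2})$. From $4/B\lqs|1-c_0|\lqs2$ we get $L(c_0)=2\pi iB+O(1+\log B)$. Together with $|L(c_0)|\gqs3\pi B/2$, this yields
\[
c_1=c_0\left(1-\frac{\li(c_0)}{L(c_0)}\right)=c_0\left(1+\frac{i\li(c_0)}{2\pi B}\right)+O\left(\frac{1+\log B}{B^2}\right).
\]
Inserting \eqref{circ} gives \eqref{asym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cplx} for $A=0$]
Put $\theta:=\pi/(12B)$, and take $\eta=1/(8B)$ and $K=4$. We use the inequality $\sin x\gqs3x/\pi$ for $0\lqs x\lqs\pi/6$ twice.

First, it gives $\Im c_0\gqs1/(4B)$. On $\Delta$ we therefore have $|1-z|\gqs\Im z\gqs1/(16B)$ and $|z|\gqs13/16$. As $\Delta$ is in the upper half-plane, we also have $|L(z)|\gqs2\pi B$ there, by \eqref{ray}. Hence $|\phi''/\phi'|\lqs8/\pi+16/13<K$ on $\Delta$.

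Second, it gives
\[
0\lqs\cl(\theta)\lqs\int_0^\theta\log\frac{\pi}{3t}\,dt=\theta\bigl(1+\log(4B)\bigr).
\]
By \eqref{circ}, $\phi(c_0)=\li(e^{i\theta})-\pi^2/6=\theta^2/4-\pi\theta/2+i\cl(\theta)$. Since $(\pi/2)^2+(1+\log4)^2<9$, it follows that $|\phi(c_0)|\lqs\theta(3+\log B)$, and so
\[
|h_0|\lqs\frac{3+\log B}{24B^2}\lqs\eta.
\]
Lemma \ref{newton} now gives quadratic convergence. With \eqref{tail} it also gives
\[
\rho=c_0+O(|h_0|)=1+\frac{\pi i}{12B}+O\left(\frac{1+\log B}{B^2}\right),
\]
which is \eqref{asym} for $A=0$.
\end{proof}

{\small
\begin{thebibliography}{Max03}

\bibitem[DG14]{DG} M. Drmota and S. Gerhold, Disproof of a conjecture by Rademacher on partial fractions, \emph{Proc. Amer. Math. Soc. Ser. B} 1 (2014), 121--134.

\bibitem[Kan48]{Kan} L. V. Kantorovich, On Newton's method for functional equations, \emph{Dokl. Akad. Nauk SSSR} 59 (1948), 1237--1240.

\bibitem[LR00]{Ler} \'E. Le Roy, Sur les s\'eries divergentes et les fonctions d\'efinies par un d\'eveloppement de Taylor, \emph{Ann. Fac. Sci. Toulouse} (2) 2 (1900), 317--430.

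\bibitem[Max03]{Max} L. C. Maximon, The dilogarithm function for complex argument, \emph{Proc. R. Soc. Lond. A} 459 (2003), 2807--2819.

\bibitem[O'S15]{OS1} C. O'Sullivan, Asymptotics for the partial fractions of the restricted partition generating function I, arXiv:1507.07975.

\bibitem[O'S16]{OS} C. O'Sullivan, Zeros of the dilogarithm, \emph{Math. Comp.} 85 (2016), 2967--2993; arXiv:1507.07980.

\bibitem[O'S17]{OS3} C. O'Sullivan, Partitions and Sylvester waves, arXiv:1702.03611.

\bibitem[Ost66]{Ost} A. M. Ostrowski, \emph{Solution of Equations and Systems of Equations}, 2nd ed., Academic Press, 1966.

\end{thebibliography}
}

\end{document}
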